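\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\td}{\tilde}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf A residue proof of the Hamiltonian representation of twisted
isomonodromic deformations: The Painlev\'e 1 hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchal and Alameddine proved that the isomonodromic deformations of a
$\mathfrak{gl}_2(\mathbb C)$ connection with one ramified pole at infinity are
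Hamiltonian in the apparent singularities and their dual coordinates, and they
computed the Hamiltonians. We give a short and self-contained proof of their
theorem, for any order of the pole and all $2g+4$ irregular times. The
Hamiltonian is a single residue at infinity, linear in the companion Lax matrix.
Hamilton's equations follow from the first row of the Lax equation by
integration by parts. The polynomiality in symmetric Darboux coordinates and the
reduction to $g$ non-trivial times are obtained as consequences.
\end{abstract}

\tableofcontents

\section{Introduction and summary of the results}

The link between monodromy preserving deformations and the Painlev\'e equations
goes back to Fuchs and Schlesinger \cite{Fuchs,Schlesinger}. The theory was
extended to unramified irregular poles by Jimbo, Miwa and Ueno \cite{JMU}, and its
symplectic geometry was described by Boalch \cite{Boalch}. In rank two, explicit
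Hamiltonians are usually written in terms of the apparent singularities of the
associated scalar equation \cite{Okamoto,Kimura,MOA}. For a single ramified pole
of arbitrary order, which gives the Painlev\'e 1 hierarchy, this was done by
Marchal and Alameddine \cite{MA}. Their central result
\cite[Theorem 5.1]{MA} gives the evolutions of the Darboux coordinates along an
arbitrary direction in the space of irregular times, together with a Hamiltonian
that generates them.

\medskip

The purpose of this article is to give a simpler proof of that theorem. We know
of three earlier approaches. In \cite{MA}, the compatibility equations are
written in the companion gauge, where they are of second order and singular at
the apparent singularities. Their poles of orders three, two and one are examined
in turn to find the evolutions. A separate computation, which differentiates the
solution of a Vandermonde system, then checks that these evolutions are
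Hamiltonian (see Sections 2, 4, 5 and Appendices A--E there). Takasaki
\cite{Takasaki} had treated the traceless case with the two leading times frozen.
He starts from the KP hierarchy, derives the equations of motion in the same
coordinates, and finds the corrections to be added to the isospectral
Hamiltonians. These two constructions are identified in \cite{AHM}. Finally, Komyo
\cite{Komyo} covers a much larger class of rank two connections. Following
Dubrovin and Mazzocco \cite{DM}, he evaluates Krichever's two-form
\cite{Krichever} using local solutions at the apparent singularities and formal
diagonalizations at the poles.

\medskip

In the proof below, the differential of the Hamiltonian appears directly, before
any equation of motion is computed. Let $\langle f\rangle$ be the coefficient of
$\lambda^{-1}$ in the expansion of $f$ at infinity. Let $(L_{21},L_{22})$ be the
second row of the companion Lax matrix and $(u,v)$ the first row of its auxiliary
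matrix. We show that for any variation $\delta$ at fixed times,
\begin{equation}\label{eq:intro}
\sum_{j=1}^g\bigl(\cL[q_j]\,\delta p_j-\cL[p_j]\,\delta q_j\bigr)
=\langle v\,\delta L_{21}-u\,\delta L_{22}\rangle ,
\end{equation}
where $\cL$ is the deformation operator. The right-hand side only involves the
leading parts $\nu$ of $v$ and $c$ of $u$, and these do not depend on the Darboux
coordinates. It is therefore the variation of
$\langle \nu L_{21}-cL_{22}\rangle$, which is exactly the Hamiltonian of
\cite{MA}. The argument needs no Poisson bracket, no local solution at the
apparent singularities and no analysis of higher order poles.

\medskip

Several ingredients are classical. Contracting a Lax vector field with a
symplectic form written as a residue is the strategy of Krichever and Phong
\cite{KP,Krichever}. The coordinates are the spectral Darboux coordinates of
\cite{AHH}, and without its $\hbar$ terms \eqref{eq:intro} expresses the known
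Hamiltonian form of the Mumford system \cite{Mumford,Takasaki}. The Riccati
conservation law of Section \ref{sec:aux} is a standard tool of soliton theory.
Our contribution is the observation that the $\hbar$ terms, which are the source
of the corrections in \cite{Takasaki}, combine into the entries of the companion
matrix, and the proof that results from it.

\medskip

The results are organized as follows.
\begin{itemize}
\item The companion Lax matrix is obtained in Proposition \ref{prop:L}, and the
leading parts of its auxiliary matrix in Proposition \ref{prop:A}.
\item Identity \eqref{eq:intro} is Lemma \ref{lem:key}. It gives Theorem
\ref{thm:main}, which is \cite[Theorem 5.1]{MA} in full, including the explicit
evolutions. Sections \ref{sec:conn}--\ref{sec:ham} contain the whole proof and
use no result of \cite{MA}.
\item Corollary \ref{cor:sym} gives the polynomial Hamiltonians in symmetric
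coordinates. We express them through a Euclidean division and do not expand them
into the multiple sums of \cite[Theorems 6.1 and 8.1]{MA}.
\item Theorem \ref{thm:red} gives the reduction to $g$ times and the reduced
Hamiltonians \cite[Theorems 7.2 and 8.1]{MA}.
\end{itemize}
We define coefficients by generating series. Appendix \ref{app} checks that they
agree with those of \cite{MA}.

\section{Twisted meromorphic connections at infinity}\label{sec:conn}

\subsection{Normalized connections and irregular times}

Fix $\hbar\in\mathbb C^*$ and $g\geq1$. The order of the pole is $r_\infty=g+3$;
for $g=0$ there are no Darboux coordinates and nothing to prove. A prime denotes
$\partial_\lambda$. We put $z=\lambda^{1/2}$ and compute in the field
$\mathbb C((z^{-1}))$, where $O(z^m)$ is a series with no power above $z^m$. We
write $f=f_\ev+f_\od$ for the decomposition into even and odd powers of $z$.

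\begin{definition}
A \emph{normalized twisted connection} is a system
$\hbar\td\Psi'=\td L\td\Psi$ with polynomial coefficients
\[
\td L=\begin{pmatrix}a&R\\ S&d\end{pmatrix},
\]
where $R$ is monic of degree $g$, $\deg S=g+1$, $\deg a\leq g+1$ and
$\deg(a-d)\leq g-1$.
\end{definition}

These are the representatives normalized at infinity of \cite[Section 2.2]{MA}.
Choose a square root $w_{-1}$ of the leading coefficient of $S$; this labels the
two sheets. The Riccati equation
\begin{equation}\label{eq:ric}
\hbar w'=S+(d-a)w-Rw^2
\end{equation}
has a unique solution $w=\sum_{n\geq-1}w_nz^{-n}$ with this leading term, because
its order $z^{2g+1-n}$ expresses $2w_{-1}w_n$ in terms of earlier coefficients.
The $w_n$ depend holomorphically on $\td L$. If $Y=a+Rw$, then
$\exp(\hbar^{-1}\int Y\,d\lambda)\,(1,w)^t$ is a formal solution of the system.

\begin{definition}
The \emph{irregular times} $\mathbf t=(t_1,\dots,t_{2g+4})$ are defined by
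\begin{equation}\label{eq:y}
Y=y+O(z^{-2}),\qquad y=-\frac12\sum_{k=1}^{2g+4}t_kz^{k-2}.
\end{equation}
\end{definition}

The formal solution and its image under $z\mapsto-z$ have the exponential factors
$\exp(-\hbar^{-1}\sum_k t_k(\pm z)^k/k)$, so the $t_k$ are the times
$t_{\infty,k}$ of \cite{MA}. Since $t_{2g+3}=-2w_{-1}\neq0$, the series $Y_\od$
and $y_\od$ have degree exactly $2g+1$ in $z$.

\begin{lemma}\label{lem:inv}
We have $\Tr\td L=2y_\ev$ and $\det\td L=y_\ev^2-y_\od^2+O(\lambda^{g-1})$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:ric} by $R$ gives
\[
Y^2-Y\Tr\td L+\det\td L=-\hbar Rw'=O(z^{2g-1}).
\]
The odd part reads $Y_\od(2Y_\ev-\Tr\td L)=O(z^{2g-1})$, so
$\Tr\td L=2Y_\ev+O(z^{-2})$. As $\Tr\td L$ is a polynomial, it equals $2y_\ev$.
The even part then reads
\[
\det\td L=y_\ev^2-(Y_\ev-y_\ev)^2-Y_\od^2+O(z^{2g-2}),
\]
and we conclude with $Y_\ev-y_\ev=O(z^{-2})$ and $Y_\od-y_\od=O(z^{-3})$.
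\end{proof}

\subsection{Darboux coordinates and companion gauge}

As in \cite{MA}, we work on the chart where $R$ has simple roots, and we set
\[
R=\prod_{j=1}^g(\lambda-q_j),\qquad p_j=a(q_j),\qquad
\rho=\frac{R'}{R}=\sum_{j=1}^g\frac1{\lambda-q_j}.
\]
The gauge $\Psi=\left(\begin{smallmatrix}1&0\\a&R\end{smallmatrix}\right)\td\Psi$
turns $\td L$ into the companion matrix with rows $(0,1)$ and $(L_{21},L_{22})$,
where
\begin{equation}\label{eq:comp}
L_{21}=-\det\td L+\hbar(a'-a\rho),\qquad L_{22}=\Tr\td L+\hbar\rho .
\end{equation}
Let $[f]_{\geq g}$ be the sum of the terms of $f$ of degree at least $g$ in
$\lambda$. We define two polynomials that depend only on the times:
\begin{equation}\label{eq:P}
\td P_1=2y_\ev,\qquad
\td P_2=\bigl[y_\ev^2-y_\od^2\bigr]_{\geq g}+\frac\hbar2t_{2g+4}\lambda^g .
\end{equation}

\begin{proposition}\label{prop:L}
We have
\begin{equation}\label{eq:L}
L_{21}=-\td P_2+E-\sum_{j=1}^g\frac{\hbar p_j}{\lambda-q_j},\qquad
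L_{22}=\td P_1+\sum_{j=1}^g\frac{\hbar}{\lambda-q_j},
\end{equation}
where $E=\sum_{k=0}^{g-1}H_k\lambda^k$ is the polynomial determined by
\begin{equation}\label{eq:E}
E(q_j)=p_j^2-\td P_1(q_j)p_j+\td P_2(q_j)
-\hbar\sum_{i\neq j}\frac{p_j-p_i}{q_j-q_i},\qquad 1\leq j\leq g.
\end{equation}
\end{proposition}

\begin{proof}
The formula for $L_{22}$ follows from Lemma \ref{lem:inv}. By \eqref{eq:comp},
the formula for $L_{21}$ holds with the polynomial
\begin{equation}\label{eq:Edet}
E=\td P_2-\det\td L+\hbar\Bigl(a'-\sum_{i=1}^g\frac{a-p_i}{\lambda-q_i}\Bigr).
\end{equation}
Since $a=\frac12\td P_1+O(\lambda^{g-1})
=-\frac12t_{2g+4}\lambda^{g+1}+O(\lambda^g)$, the bracket is
$-\frac12t_{2g+4}\lambda^g+O(\lambda^{g-1})$. Lemma \ref{lem:inv} then gives
$\deg E\leq g-1$. At $\lambda=q_j$ we have
$\det\td L=p_j(\td P_1(q_j)-p_j)$, and $a'$ cancels the term $i=j$. This is
\eqref{eq:E}.
\end{proof}

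\subsection{Variations at fixed times}\label{sec:var}

The matrix $\td L$ can be recovered from $(\mathbf q,\mathbf p,\mathbf t)$.
Indeed, $a-\frac12\td P_1$ and $E$ have degree less than $g$ and are given by
interpolation, $d=\td P_1-a$, and \eqref{eq:Edet} determines $RS$. This recipe
applies to any $(\mathbf q,\mathbf p)$ with distinct $q_j$, because \eqref{eq:E}
says precisely that the expression found for $RS$ vanishes at each $q_j$. At fixed
$\mathbf t$ we thus get a holomorphic family $\td L(\mathbf q,\mathbf p)$ of
polynomial matrices, all satisfying \eqref{eq:L}.

We write $\delta$ for the derivative of this family in an arbitrary direction
$(\delta\mathbf q,\delta\mathbf p)$, with $\lambda$ and $\mathbf t$ fixed. By
construction,
\begin{equation}\label{eq:var}
\delta\Tr\td L=0,\qquad \delta L_{21}=O(\lambda^{g-1}),\qquad
\delta L_{22}=O(\lambda^{-2}).
\end{equation}

\section{Isomonodromic deformations and auxiliary matrices}\label{sec:aux}

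\subsection{General deformations}

As in \cite{MA}, isomonodromy means the existence of a polynomial Lax pair.

\begin{definition}
Consider a holomorphic family of normalized twisted connections depending on a
parameter $s$. Put $\boldsymbol\alpha=d\mathbf t/ds\in\mathbb C^{2g+4}$ and
$\cL=\hbar\,\partial_s$. The family is an \emph{isomonodromic deformation in the
direction $\boldsymbol\alpha$} if there is a matrix $\td A$, polynomial in
$\lambda$ and holomorphic in $s$, such that
\begin{equation}\label{eq:lax}
\cL[\td L]=[\td A,\td L]+\hbar\td A'.
\end{equation}
\end{definition}

On functions of the times, $\cL$ acts as $\hbar\sum_k\alpha_k\partial_{t_k}$.
Equation \eqref{eq:lax} says that $\hbar\partial_\lambda-\td L$ and $\cL-\td A$
commute, so it is gauge covariant. In the companion gauge, the first row of the
auxiliary matrix is $(u,v)$, where
\begin{equation}\label{eq:uv}
\td A_{11}=u+av,\qquad \td A_{12}=Rv.
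\end{equation}

\subsection{Expansion of the auxiliary matrix at infinity}

\begin{definition}\label{def:nuc}
Let $\zeta=-\sum_{k=1}^{2g+4}\alpha_kz^k/k$, so that $\cL[y]=\hbar\zeta'$. We
define $\nu=\sum_{k=-1}^{g}\nu_k\lambda^{-k}$ and
$c=\sum_{k=1}^{g+2}c_k\lambda^k$ by
\begin{equation}\label{eq:nuc}
\nu=\frac{\zeta_\od}{y_\od}+O(\lambda^{-g-1}),\qquad
c=\zeta_\ev-\nu\,y_\ev+O(1).
\end{equation}
They depend only on $\mathbf t$ and $\boldsymbol\alpha$, and are linear in
$\boldsymbol\alpha$.
\end{definition}

\begin{proposition}\label{prop:A}
For any isomonodromic deformation, $v=\nu+O(\lambda^{-g-1})$ and $u=c+O(1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:ric}, the gauge
$\td\Psi=\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)\hat\Psi$
transforms $\td L$ and $\td A$ into
\[
\begin{pmatrix}Y&R\\0&\td P_1-Y\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}Z&*\\ \epsilon&*\end{pmatrix},
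\qquad Z=\td A_{11}+\td A_{12}w=u+vY .
\]
In this gauge the first column of \eqref{eq:lax} reads
\[
\cL[Y]=\hbar Z'-R\epsilon,\qquad 0=\hbar\epsilon'+(2Y-\td P_1)\epsilon .
\]
Since $2Y-\td P_1$ has positive degree, the second equation forces $\epsilon=0$.
The first one and \eqref{eq:y} then give $Z'=\zeta'+O(z^{-2})$, that is,
\[
u+vY=\zeta+O(1).
\]
The functions $u$ and $v$ are even in $z$. The odd part of this relation is
$vY_\od=\zeta_\od+O(z^{-1})$, so $v=O(\lambda)$. Hence $v(Y-y)=O(1)$, and
$u+vy=\zeta+O(1)$. Dividing the odd part of the last relation by $y_\od$ gives
$v=\nu+O(\lambda^{-g-1})$. Its even part gives $u=c+O(1)$, because
$y_\ev=O(\lambda^{g+1})$.
\end{proof}

\section{General Hamiltonian evolutions}\label{sec:ham}

For a rational function $f$, the coefficient $\langle f\rangle$ of $\lambda^{-1}$
at infinity is the sum of the finite residues of $f$. It vanishes on polynomials,
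on derivatives and on functions that are $O(\lambda^{-2})$. In particular
$\langle f'h\rangle=-\langle fh'\rangle$.

\begin{lemma}[Residue identity]\label{lem:key}
For any isomonodromic deformation and any variation $\delta$ at fixed times,
\begin{equation}\label{eq:key}
\sum_{j=1}^g\bigl(\cL[q_j]\,\delta p_j-\cL[p_j]\,\delta q_j\bigr)
=\langle v\,\delta L_{21}-u\,\delta L_{22}\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Call the left-hand side $\Omega$. Differentiating $R(q_j)=0$ and $a(q_j)=p_j$
gives $(\delta R)(q_j)=-R'(q_j)\delta q_j$ and
$(\delta a)(q_j)=\delta p_j-a'(q_j)\delta q_j$, and likewise for $\cL$. Summing
the residues at the $q_j$, we find
\[
\Omega=\Bigl\langle\frac{\cL[a]\,\delta R-\cL[R]\,\delta a}{R}\Bigr\rangle .
\]
The numerator only matters modulo $R$. The first row of \eqref{eq:lax} and the
relation $\delta d=-\delta a$ give, modulo $R$,
\begin{gather*}
\cL[a]\equiv\td A_{12}S+\hbar\td A_{11}',\qquad
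\cL[R]\equiv\td A_{12}(d-a)+\hbar\td A_{12}',\\
-\delta\det\td L\equiv S\,\delta R+(a-d)\,\delta a .
\end{gather*}
Using \eqref{eq:uv}, we obtain
\[
\Omega=-\langle v\,\delta\det\td L\rangle
+\hbar\Bigl\langle(u+av)'\,\frac{\delta R}{R}-(v'+v\rho)\,\delta a\Bigr\rangle .
\]
We now integrate by parts, noting that $(\delta R/R)'=\delta\rho$. The last
bracket becomes
\[
\bigl\langle-(u+av)\,\delta\rho+v\,\delta a'-v\rho\,\delta a\bigr\rangle
=\bigl\langle v\,\delta(a'-a\rho)-u\,\delta\rho\bigr\rangle .
\]
By \eqref{eq:comp} and $\delta\Tr\td L=0$, this proves \eqref{eq:key}.
\end{proof}

We can now state and prove the main theorem. Let $\mu_1,\dots,\mu_g$ be the
solution of
\begin{equation}\label{eq:mu}
\sum_{j=1}^g\mu_jq_j^k=\nu_{k+1},\qquad 0\leq k\leq g-1 .
\end{equation}

\begin{theorem}[Hamiltonian evolutions; Theorem 5.1 of \cite{MA}]\label{thm:main}
Define $\Ham^{(\boldsymbol\alpha)}=\langle\nu L_{21}-cL_{22}\rangle$. Then
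\begin{equation}\label{eq:Ham}
\Ham^{(\boldsymbol\alpha)}=\sum_{k=0}^{g-1}\nu_{k+1}H_k
-\hbar\sum_{j=1}^g\sum_{k=1}^{g+2}c_kq_j^k
-\hbar\nu_0\sum_{j=1}^gp_j-\hbar\nu_{-1}\sum_{j=1}^gq_jp_j ,
\end{equation}
and every isomonodromic deformation in the direction $\boldsymbol\alpha$
satisfies
\begin{equation}\label{eq:Hamilton}
\cL[q_j]=\frac{\partial\Ham^{(\boldsymbol\alpha)}}{\partial p_j},\qquad
\cL[p_j]=-\frac{\partial\Ham^{(\boldsymbol\alpha)}}{\partial q_j},
\qquad 1\leq j\leq g.
\end{equation}
At every point of the chart, the right-hand sides are
\begin{align}
\frac{\partial\Ham^{(\boldsymbol\alpha)}}{\partial p_j}
&=\mu_j\bigl(2p_j-\td P_1(q_j)\bigr)-\hbar\nu_0-\hbar\nu_{-1}q_j
-\hbar\sum_{i\neq j}\frac{\mu_i+\mu_j}{q_j-q_i},\label{eq:evq}\\
-\frac{\partial\Ham^{(\boldsymbol\alpha)}}{\partial q_j}
&=\mu_j\bigl(p_j\td P_1'(q_j)-\td P_2'(q_j)+E'(q_j)\bigr)
+\hbar\nu_{-1}p_j+\hbar c'(q_j)\notag\\
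&\qquad+\hbar\sum_{i\neq j}\frac{(\mu_i+\mu_j)(p_i-p_j)}{(q_j-q_i)^2}.
\label{eq:evp}
\end{align}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:A} and \eqref{eq:var}, both $(v-\nu)\,\delta L_{21}$ and
$(u-c)\,\delta L_{22}$ are $O(\lambda^{-2})$. Since $\delta\nu=\delta c=0$, Lemma
\ref{lem:key} becomes
\[
\sum_{j=1}^g\bigl(\cL[q_j]\,\delta p_j-\cL[p_j]\,\delta q_j\bigr)
=\langle\nu\,\delta L_{21}-c\,\delta L_{22}\rangle
=\delta\Ham^{(\boldsymbol\alpha)} .
\]
As $\delta$ is arbitrary, this is \eqref{eq:Hamilton}.

It remains to make the formulas explicit. The products $\nu\td P_2$ and
$c\td P_1$ are polynomials, and
\[
\langle\nu E\rangle=\sum_{k=0}^{g-1}\nu_{k+1}H_k,\qquad
\Bigl\langle\frac{\nu}{\lambda-q_j}\Bigr\rangle=\nu_{-1}q_j+\nu_0,\qquad
\Bigl\langle\frac{c}{\lambda-q_j}\Bigr\rangle=c(q_j).
\]
So \eqref{eq:L} gives \eqref{eq:Ham}. Next, by \eqref{eq:mu},
\[
\sum_k\nu_{k+1}\delta H_k=\sum_j\mu_j(\delta E)(q_j)
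=\sum_j\mu_j\bigl(\delta[E(q_j)]-E'(q_j)\delta q_j\bigr).
\]
Inserting \eqref{eq:E}, we get
\begin{align*}
\delta\Ham^{(\boldsymbol\alpha)}
&=\sum_j\mu_j\Bigl(\delta\bigl[p_j^2-\td P_1(q_j)p_j+\td P_2(q_j)\bigr]
-E'(q_j)\,\delta q_j\Bigr)\\
&\quad-\hbar\sum_{i<j}(\mu_i+\mu_j)\,\delta\Bigl[\frac{p_j-p_i}{q_j-q_i}\Bigr]
-\hbar\sum_j\delta\bigl[c(q_j)+(\nu_{-1}q_j+\nu_0)p_j\bigr].
\end{align*}
The coefficients of $\delta p_j$ and $-\delta q_j$ are \eqref{eq:evq} and
\eqref{eq:evp}.
\end{proof}

\section{The Hamiltonian in symmetric Darboux coordinates}

The symmetric coordinates of \cite{MM,MA} are defined by
\[
R=\sum_{k=0}^g(-1)^kQ_k\lambda^{g-k},\qquad
\sum_{j=1}^gp_j\,dq_j=\sum_{k=1}^gP_k\,dQ_k .
\]
This change of variables is canonical and independent of the times, so the
Hamiltonian transforms by substitution. We write $[f]_+$ for the polynomial part
of $f$ at infinity.

\begin{corollary}\label{cor:sym}
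Let $b=\sum_{k=1}^g(-1)^{k-1}P_k\,[\lambda^{k-g-1}R]_+$. Then $E$ is the
remainder of
\[
b^2-\td P_1b+\td P_2+\hbar\bigl(b'-[b\rho]_+\bigr)
\]
on division by $R$, and
$\Ham^{(\boldsymbol\alpha)}
=\langle\nu E-\hbar(\nu_{-1}\lambda+\nu_0)b\rho-\hbar c\rho\rangle$.
In particular, the Hamiltonian is a polynomial in $(\mathbf Q,\mathbf P)$ of
degree at most two in $\mathbf P$.
\end{corollary}

\begin{proof}
Let $b_0$ be the polynomial of degree less than $g$ with $b_0(q_j)=p_j$. Since
$\sum_jp_j\,dq_j=-\langle b_0\,dR/R\rangle$, we have
$P_k=(-1)^{k-1}\langle\lambda^{g-k}b_0/R\rangle$. In other words,
\[
\frac{b_0}{R}=\sum_{k=1}^g(-1)^{k-1}P_k\lambda^{k-g-1}+O(\lambda^{-g-1}).
\]
Multiplying by $R$ and taking polynomial parts gives $b_0=b$. Consequently
$[b\rho]_+=\sum_i(b-p_i)/(\lambda-q_i)$, and the polynomial in the statement
takes the values \eqref{eq:E} at the $q_j$. The formula for the Hamiltonian is
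\eqref{eq:Ham}. Polynomiality follows because $R$ is monic.
\end{proof}

\section{Reduction of the space of deformations}

\subsection{Trivial and isomonodromic times}

It is pointed out in \cite[Section 7]{MA} that the trivial deformations come from
scalar gauge transformations and affine changes of $\lambda$. We apply these
transformations to the connection itself. Fix locally a branch of $T_2^{1/2}$ and
define
\[
T_2^{g+3/2}=\tfrac12t_{2g+3},\qquad
T_1=\frac{t_{2g+1}}{2g+1}\,T_2^{-g-1/2},\qquad x=T_2\lambda+T_1 .
\]
These values are chosen so that the expansion of $y_\od$ in $x$ has the form
\begin{equation}\label{eq:tau}
T_2^{-1}y_\od=-x^{g+1/2}-\sum_{k=1}^g\tau_kx^{g-k-1/2}+O(x^{-3/2}).
\end{equation}

\begin{definition}
The \emph{isomonodromic times} are the coefficients $\tau_1,\dots,\tau_g$ in
\eqref{eq:tau}. The \emph{trivial times} are $T_1$, $T_2$ and the even times
$t_{2k}$. The \emph{shifted Darboux coordinates} are
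\[
\check q_j=T_2q_j+T_1,\qquad
\check p_j=T_2^{-1}\bigl(p_j-\tfrac12\td P_1(q_j)\bigr).
\]
\end{definition}

Expanding \eqref{eq:tau} back in $\lambda$ recovers the odd times, so the trivial
and isomonodromic times together form a local coordinate system. Let
$\check{\mathbf t}(\boldsymbol\tau)$ be the \emph{canonical} point, at which
$T_2^{1/2}=1$ and all other trivial times vanish. Its coordinates are
$\check t_{2g+3}=2$ and $\check t_{2g+1-2k}=2\tau_k$ for $1\leq k\leq g$, the
others being zero.

\subsection{Reduced Hamiltonians}

\begin{theorem}[Reduction to $g$ times]\label{thm:red}
For $1\leq k\leq g$, let
$\Ham_k=\sum_{i=1}^g\nu_i^{(k)}
H_{i-1}(\check{\mathbf q},\check{\mathbf p},\check{\mathbf t}(\boldsymbol\tau))$,
where
\begin{equation}\label{eq:nured}
\sum_{i=1}^g\nu_i^{(k)}\lambda^{-i}
=\frac{2}{2g+1-2k}\,
\frac{\lambda^{-k}}{1+\sum_{m=1}^g\tau_m\lambda^{-m-1}}+O(\lambda^{-g-1}).
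\end{equation}
\begin{enumerate}
\item Every isomonodromic deformation satisfies
\[
\cL[\check q_j]=\sum_{k=1}^g\frac{d\tau_k}{ds}
\frac{\partial\Ham_k}{\partial\check p_j},\qquad
\cL[\check p_j]=-\sum_{k=1}^g\frac{d\tau_k}{ds}
\frac{\partial\Ham_k}{\partial\check q_j}.
\]
In particular, the shifted coordinates are locally independent of the trivial
times.
\item The local functions of $\mathbf t$ annihilated by the $g+4$ vector fields
\[
\partial_{t_2},\dots,\partial_{t_{2g+4}},\qquad
U_{-1}=\frac12\sum_{r=1}^{2g+4}rt_r\partial_{t_r},\qquad
U_0=\frac12\sum_{r=1}^{2g+2}rt_{r+2}\partial_{t_r}
\]
are exactly the functions of $\boldsymbol\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $D=\operatorname{diag}(T_2^{g+1},1)$ and
$\phi=\frac12\int_0^\lambda\td P_1$. Let $\td\Psi$ be a local fundamental
solution of both equations of the Lax pair. Then
$\check\Psi=e^{-\phi/\hbar}D\td\Psi$ satisfies
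\[
\hbar\partial_x\check\Psi=\check L\check\Psi,\qquad
\check L=T_2^{-1}D\bigl(\td L-\tfrac12\td P_1I_2\bigr)D^{-1}.
\]
The upper-right entry of $\check L$ is $\prod_j(x-\check q_j)$. Its upper-left
entry has degree less than $g$ and equals $\check p_j$ at $x=\check q_j$. So
$\check L$ is a normalized twisted connection with Darboux coordinates
$(\check{\mathbf q},\check{\mathbf p})$. Its series $Y$ is
$T_2^{-1}(Y-y_\ev)$, so by \eqref{eq:tau} its times are
$\check{\mathbf t}(\boldsymbol\tau)$. At fixed $x$, we have
$\hbar\partial_s\check\Psi=\check A\check\Psi$ with
\[
\check A=D\td AD^{-1}+\cL[D]D^{-1}-(\partial_s\phi)I_2
-\Bigl(\frac{dT_2}{ds}\lambda+\frac{dT_1}{ds}\Bigr)\check L ,
\]
which is polynomial in $x$. Thus $\check L$ is an isomonodromic deformation in
the direction $\sum_k(d\tau_k/ds)\,\partial_{\tau_k}\check{\mathbf t}$, and
Theorem \ref{thm:main} applies to it.

At the canonical point and in the direction
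$\partial_{\tau_k}\check{\mathbf t}$, we have $y_\ev=0$ and
$\zeta=-2z^{2g+1-2k}/(2g+1-2k)$. Hence $c=0$ and $\nu$ is \eqref{eq:nured}, so
that \eqref{eq:Ham} reduces to $\Ham_k$. We conclude by linearity in the
direction.

(2) From \eqref{eq:y}, $U_{-1}[y]=(\lambda y)'$ and $U_0[y]=y'+O(z^{-3})$. Let
$X$ be a vector with $X[\boldsymbol\tau]=0$. Applying $X$ to \eqref{eq:tau} at
fixed $\lambda$ gives
\[
X[y_\od]=T_2^{-1}\bigl((X[T_2]\lambda+X[T_1])\,y_\od\bigr)'+O(z^{-3}).
\]
So $X$ and $T_2^{-1}(X[T_2]U_{-1}+X[T_1]U_0)$ act in the same way on the odd
times. It follows that $\ker d\boldsymbol\tau$ lies in the span of the $g+4$
given fields. This kernel has dimension $g+4$, so it equals their span.
\end{proof}

\section{Examples}

We take the canonical trivial times, for which the shifted and the original
coordinates coincide. Both examples agree with \cite[Section 10]{MA}.

\subsection{The Painlev\'e 1 equation: $g=1$}

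Here $y=-z^3-\tau z^{-1}$, $\td P_2=-\lambda^3-2\tau\lambda$ and $\nu=2/\lambda$.
Hence $\Ham_1=2(p^2-q^3-2\tau q)$ and $\hbar^2\,d^2q/d\tau^2=24q^2+16\tau$.

\subsection{The second member of the hierarchy: $g=2$}

Here $\td P_2=-\lambda^5-2\tau_1\lambda^3-2\tau_2\lambda^2$,
$b=P_1+Q_1P_2-P_2\lambda$ and $b'-[b\rho]_+=P_2$. Dividing by
$\lambda^2-Q_1\lambda+Q_2$ as in Corollary \ref{cor:sym} gives
\begin{align*}
H_0&=(P_1+Q_1P_2)^2-Q_2P_2^2+\hbar P_2
+Q_2\bigl(Q_1^3-2Q_1Q_2+2\tau_1Q_1+2\tau_2\bigr),\\
H_1&=-2P_1P_2-Q_1P_2^2-Q_1^4+3Q_1^2Q_2-Q_2^2-2\tau_1(Q_1^2-Q_2)-2\tau_2Q_1,
\end{align*}
and \eqref{eq:nured} gives $\Ham_1=\frac23H_0$ and $\Ham_2=2H_1$.

\section{Outlooks}

The proof of Lemma \ref{lem:key} does not use the formal type at infinity. It
only requires that the Lax pair be polynomial, that $R$ have simple roots and
that $\delta\Tr\td L=0$. This suggests two extensions, which we do not carry out.
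\begin{itemize}
\item For an unramified pole at infinity, only the expansions of Propositions
\ref{prop:L} and \ref{prop:A} have to be changed. With finite poles, one expects
one more residue for each pole, which could shorten the derivations of
\cite{MOA}.
\item In higher rank, one may look for an identity like \eqref{eq:key} pairing
the first row of the auxiliary matrix with the last row of the companion matrix.
\end{itemize}

\appendix

\section{Identification of the coefficients with those of \cite{MA}}\label{app}

Recall that $r_\infty=g+3$. Our $t_k,\alpha_k,H_k,\nu_k,c_k$ carry an additional
index $\infty$ in \cite{MA}.

\paragraph{The polynomials $\td P_1$ and $\td P_2$.}
We have $\td P_1=-\sum_{k=0}^{g+1}t_{2k+2}\lambda^k$. The coefficient of
$\lambda^k$ in $y_\ev^2-y_\od^2=y(z)y(-z)$ is
$\frac14\sum_{i+j=2k+4}(-1)^jt_it_j$. So \eqref{eq:P} agrees with
\cite[Definitions 2.3 and 2.4]{MA}, and \eqref{eq:E} is the linear system of
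\cite[Proposition 5.1]{MA}.

\paragraph{The coefficients $\nu_k$, $c_k$ and $\mu_j$.}
Let $M=-2zy_\od=\sum_{m=1}^{g+2}t_{2m-1}\lambda^{m-1}$. By \eqref{eq:nuc},
$c=\zeta_\ev-y_\ev\zeta_\od/y_\od+O(1)$. Multiplying by $M$, we get
\begin{align*}
M\nu&=\sum_{i=1}^{g+2}\frac{2\alpha_{2i-1}}{2i-1}\lambda^i+O(1),\\
Mc&=\sum_{i,m=1}^{g+2}\Bigl(\frac{\alpha_{2i-1}}{2i-1}t_{2m}
-\frac{\alpha_{2i}}{2i}t_{2m-1}\Bigr)\lambda^{i+m-1}+O(\lambda^{g+1}).
\end{align*}
The coefficients of $\lambda^{g+2},\dots,\lambda$ in the first line, and of
$\lambda^{2g+3},\dots,\lambda^{g+2}$ in the second, form the two Toeplitz systems
of \cite[Propositions 4.1 and 4.3]{MA}. Equation \eqref{eq:mu} is the Vandermonde
system of \cite[Proposition 4.2]{MA}. Clearing the denominator in
\eqref{eq:nured} gives the system of \cite[Proposition 8.3]{MA}.

\paragraph{The times $\tau_k$.}
Substituting $\lambda=(x-T_1)/T_2$ in \eqref{eq:tau} and using the binomial
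formula gives
\[
\tau_k=\frac12\sum_{i=0}^{k+1}\binom{g-k+i-\frac12}{i}(-T_1)^i\,
T_2^{-(g-k+i+1/2)}\,t_{2g+1-2k+2i}.
\]
The terms $i=k$ and $i=k+1$ add up to
$(-1)^k\frac{k}{k+1}(g+\frac12)\binom{g-1/2}{k}T_1^{k+1}$. After inserting the
values of $T_1$ and $T_2$, this is the formula of \cite[Definition 7.2]{MA}.

\end{document}
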